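\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}

\begin{document}

\title[Functional identities without primeness]{Functional identities and Lie homomorphisms without primeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

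\begin{abstract}
Let $A$ be a unital ring. Then $A$ is $d$-free in every $A$-bimodule if and only if each simple quotient of $A$ has dimension at least $d^2$ over its center. If $A$ has an involution and contains $\frac12$, and these dimensions are at least $(2d+1)^2$, then the symmetric elements and the skew elements are also $d$-free in every bimodule. This yields a solution of Herstein's problem on skew elements that requires neither semiprimeness nor idempotents: if two unital rings with involution contain $\frac12$ and have no simple quotients of dimension at most $64$ over the center, then every surjective Lie homomorphism between their skew elements is the sum of a $*$-homomorphism and a central mapping. The number $64$ cannot be lowered. We also describe the surjective additive commutativity preservers of rings without small quotients, and of their symmetric elements.
\end{abstract}
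\maketitle

\section{Introduction}

Let $A$ be a unital ring, let $R$ be a nonempty subset of $A$, and let $M$ be an $A$-bimodule, with center $\Z(M)=\{u\in M\colon yu=uy\ \forall y\in A\}$. The basic \emph{functional identities} on $R$ concern the expression
\begin{equation}\label{fi}
G=\sum_{i\in I}E_ix_i+\sum_{j\in J}x_jF_j,
\end{equation}
where $I,J\subseteq\{1,\dots,m\}$ and $E_i,F_j$ are arbitrary $M$-valued functions of $x_1,\dots,x_m\in R$. Here and below, \emph{a function with a subscript $i$ or $j$ does not depend on the corresponding variable $x_i$ or $x_j$}. Clearly, $G=0$ if
\begin{equation}\label{st}
E_i=\lambda_i+\sum_{j\in J\setminus\{i\}}x_jp_{ij},\qquad
F_j=-\lambda_j-\sum_{i\in I\setminus\{j\}}p_{ij}x_i,
\end{equation}
where the $p_{ij}$ take values in $M$, the $\lambda_i$ take values in $\Z(M)$, and $\lambda_i=0$ unless $i\in I\cap J$. These are the \emph{standard solutions}. Following Beidar and Chebotar \cite{BC}, who treat the case where $M$ is a ring, we say that $R$ is \emph{$d$-free in $M$} if \eqref{st} holds in each of the following two situations:
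\begin{enumerate}
\item[(F1)] $G=0$ and $|I|,|J|\le d$;
\item[(F2)] $G$ takes values in $\Z(M)$ and $|I|,|J|\le d-1$.
\end{enumerate}
We call $R$ \emph{absolutely $d$-free} if it is $d$-free in every $A$-bimodule.

Many problems on Lie homomorphisms, Jordan homomorphisms and linear preservers can be solved once the range of the mapping is known to be $d$-free; see the book \cite{BCM} and the survey \cite{Br}. The best known instance is Herstein's question \cite{H61} whether the Lie isomorphisms of a ring, or of its skew elements, come from associative isomorphisms. It was answered for prime rings in \cite{Br93,BMM,Ch,BBCM}. Primeness enters through the fundamental theorem of the subject, due to Beidar \cite{Be} and, for involutions, going back to Beidar and Martindale \cite{BM}. This theorem provides $d$-free sets in a prime ring, with solutions in its maximal ring of quotients. Another criterion \cite{BBC} applies to unital rings having a single element of large ``strong degree''.

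Several recent papers go beyond this setting. Bezushchak, Kashuba and Zelmanov \cite{BKZ} describe the Lie isomorphisms of $[A,A]$ when $1$ is a sum of three orthogonal full idempotents. Bre\v sar and Zelmanov \cite{BZ} describe the Jordan epimorphisms of unital algebras without commutative quotients. Bre\v sar, Escolano, Peralta and Villena \cite{BEPV} describe the commutativity preservers onto semisimple unital Banach algebras, assuming that there are no quotients isomorphic to $\mathbb C$ or $M_2(\mathbb C)$. They solve one particular functional identity in each primitive quotient and glue the solutions, and they suggest that such gluing should have other uses.

We will show that the gluing can be done for all functional identities at once, in arbitrary unital rings. Write $\deg S=\sqrt{\dim_{\Z(S)}S}\in\mathbb N\cup\{\infty\}$ for a simple unital ring $S$, and set
\[
\mdeg A=\min\{\deg (A/P)\colon P\text{ is a maximal ideal of }A\}.
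\]
Our main result, Theorem \ref{mt}, says that $A$ is absolutely $d$-free if and only if $\mdeg A\ge d$. If $A$ has an involution and contains $\frac12$, it says that the sets $H$ and $K$ of symmetric and skew elements are absolutely $d$-free when $\mdeg A\ge 2d+1$, and that $[K,K]$ is so when $\mdeg A\ge 2d+3$. These are the bounds known for prime rings. However, the hypothesis now involves only the simple quotients, the radical is arbitrary, and the solutions lie in the given ring or bimodule.

As the principal application, we answer Herstein's question on skew elements for all such rings with $\mdeg\ge9$ (Theorem \ref{lie}). In particular, the Lie ring $K$ determines the ring together with its involution. Triality shows that $9$ is optimal. We also treat $[K,K]$ modulo the center, with the bound $21$, for which we make no claim of optimality. Finally, the representation of commutativity preservers in \cite{BEPV} turns out to need neither a norm nor semisimplicity, and to hold for symmetric elements as well (Theorem \ref{cp}).

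The main new idea is to test $d$-freeness on the injective hulls of simple bimodules rather than on quotient rings. Unlike primitive quotients, these bimodules detect the radical. Moreover, each of them is governed by just two maximal ideals, so the Chinese remainder theorem supplies one element of $A$ with which variables can be eliminated. The elimination itself adapts the technique of \cite{Be,BM} and \cite[Chapters 2 and 3]{BCM}.

Section \ref{s2} contains the main theorem and Section \ref{s3} gives examples. Sections \ref{s4} and \ref{s5} are devoted to Lie homomorphisms and to commutativity preservers.

\section{Main theorem}\label{s2}

Unless stated otherwise, rings are associative with $1\neq0$, and bimodules are unital. Subrings need not contain $1$. We write $[x,y]=xy-yx$ and $x\circ y=xy+yx$; for subsets, these symbols denote additive spans. By a \emph{$*$-ring} we mean a ring with involution in which $2$ is invertible, and we put
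\[
H=H(A)=\{x\in A\colon x^*=x\},\qquad K=K(A)=\{x\in A\colon x^*=-x\}.
\]

The model for our result is the following theorem \cite[Section 5.2]{BCM}.

\begin{theorem}\label{t0}
Let $A$ be a prime ring with maximal left ring of quotients $Q$, and let $\deg A$ be the supremum of the degrees of the elements of $A$ over $\Z(Q)$. Then $A$ is $d$-free in $Q$ if and only if $\deg A\ge d$. If $A$ is a $*$-ring, then $H$ and $K$ are $d$-free in $Q$ when $\deg A\ge2d+1$, and $[K,K]$ is $d$-free in $Q$ when $\deg A\ge 2d+3$.
\end{theorem}

\begin{remark}\label{rem}
(a) For a simple ring $S$ the two meanings of $\deg S$ agree \cite[Appendix C]{BCM}, and $Q=S$ if this number is finite. The only part of Theorem \ref{t0} that we use is that $S$ is not $d$-free in itself when $\deg S<d$.

(b) If $R$ is $d$-free in $M$, then the parameters in \eqref{st} are unique. Indeed, suppose that $\lambda_i+\sum_j x_jp_{ij}=0$. Multiplying on the right by $x_i$ and using (F1) with $I=\emptyset$, we get $\lambda_i=0$, and then $p_{ij}=0$. Note also that if $R$ is absolutely $d$-free, then its image in any quotient ring $S$ is $d$-free in $S$: pull the identity back to $R$, solve it, and restrict the solution to a set of representatives.

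(c) For $t\in A$ and $n\ge0$, let $\cc_n(t)$ be the ideal generated by the Capelli expressions
\[
\sum_{\pi}\operatorname{sgn}(\pi)\,t^{\pi(0)}y_1t^{\pi(1)}\cdots y_nt^{\pi(n)}\qquad(y_1,\dots,y_n\in A),
\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. These expressions are multilinear and alternating in $1,t,\dots,t^n$. Hence, for every $c\in\cc_n(t)$ and $0\le e\le n$, there are finitely many $u_r,v_r\in A$ such that
\begin{equation}\label{cap}
\sum_ru_rt^ev_r=c,\qquad \sum_ru_rt^kv_r=0\quad(0\le k\le n,\ k\ne e).
\end{equation}
For the same reason, $\cc_n(\alpha t+\beta)=\cc_n(t)$ if $\alpha,\beta$ are central and $\alpha$ is invertible. In a simple ring, $\cc_n(t)\ne0$ if and only if $1,t,\dots,t^n$ are linearly independent over the center \cite[Theorem 2.3.7]{BMMb}. We will often use that if a family of ideals has sum $A$, then so do any powers of these ideals, since no maximal ideal contains them all.

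(d) Let $P$ be a maximal ideal of a $*$-ring $A$, and let $S=A/(P\cap P^*)$. Then $S$ is either simple, or is $A/P\times(A/P)^{\rm op}$ with the exchange involution. Its symmetric central elements form a field $C_0$. Suppose that $S$ satisfies a nontrivial polynomial identity with involution. Then $S$ is a PI-ring by Amitsur's theorem \cite{Am}, so it is finite-dimensional over $C_0$ by Kaplansky's theorem. If $C_0$ is infinite, the identity survives extension of scalars to the algebraic closure. If $C_0$ is finite, $S$ is already split. In both cases the identity holds in a $*$-ring
\[
M_N(C)\quad\text{or}\quad M_N(C)\times M_N(C)^{\rm op},
\]
where $C$ is a field and $N=\deg(A/P)$. The first possibility occurs only if $P=P^*$, and the involution is then adjoint to a form that is alternating or has an orthogonal basis.
\end{remark}

We begin with the local-global principle. It rests on the familiar fact that the injective hulls of the simple modules form a cogenerating family. Bimodules are regarded as modules over $A\otimes_{\mathbb Z}A^{\rm op}$.

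\begin{lemma}\label{lg}
If $R\subseteq A$ is $d$-free in the injective hull of every simple $A$-bimodule, then $R$ is absolutely $d$-free.
\end{lemma}

\begin{proof}
Fix $m,I,J$ and one of the situations (F1), (F2). For a bimodule $M$, let $\operatorname{Sol}(M)$ be the group of all solutions $(E_i,F_j)$, and let $\operatorname{Par}(M)$ be the group of all families of parameters $(p_{ij},\lambda_i)$. Regard each value of each function as a separate unknown. Both groups are then solution sets of systems of homogeneous linear equations over $A\otimes_{\mathbb Z}A^{\rm op}$, because centrality of $u$ is expressed by the equations $yu-uy=0$, $y\in A$. These systems do not depend on $M$. Let $U$ and $V$ be the bimodules that they present, so that
\[
\operatorname{Sol}(M)=\Hom(U,M),\qquad \operatorname{Par}(M)=\Hom(V,M).
\]
The mapping $\operatorname{Par}(M)\to\operatorname{Sol}(M)$ given by \eqref{st} is natural in $M$. It is therefore induced by a homomorphism $\iota\colon U\to V$.

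Let $M$ be the injective hull of a simple bimodule. By assumption and Remark \ref{rem}(b), $\Hom(\iota,M)$ is bijective. Since $\Hom(\,\cdot\,,M)$ is exact,
\[
\Hom(\ker\iota,M)=0=\Hom(\operatorname{coker}\iota,M).
\]
But every nonzero bimodule has a nonzero homomorphism to some such $M$: map a nonzero cyclic subbimodule onto a simple quotient, and extend by injectivity. Thus $\iota$ is an isomorphism, and $\operatorname{Par}(M)\to\operatorname{Sol}(M)$ is bijective for every bimodule $M$.
\end{proof}

The next lemma is known when $M$ is a ring \cite{BC}.

\begin{lemma}\label{enl}
Let $R$ be $d$-free in $M$, and let $x\mapsto\hat x$ be a mapping from a set $X$ to $A$ whose range contains $R$. Then {\rm(F1)} and {\rm(F2)} still imply \eqref{st} if the variables range over $X$ and the factors $x_i$ are replaced by $\hat x_i$. In particular, every subset of $A$ containing $R$ is $d$-free in $M$.
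\end{lemma}

\begin{proof}
Choose $X_0\subseteq X$ that is mapped bijectively onto $R$. Let the first $r$ variables range over $X$ and the others over $X_0$. We use induction on $r$, the case $r=0$ being the assumption. If $x_r$ is restricted to $X_0$, the solution becomes standard. Its parameters $p_{rj},p_{ir},\lambda_r$ do not depend on $x_r$, so they define a standard solution for all $x_r\in X$. After subtracting it we have $E_r=F_r=0$. Now apply the induction hypothesis to the remaining variables, for each fixed $x_r\in X$.
\end{proof}

\begin{lemma}\label{good}
Let $A$ be a $*$-ring with $\mdeg A>n$.
\begin{enumerate}
\item[\rm(a)] For any two maximal ideals $P,Q$ there is a $t\in K$ such that $\cc_n(t)$ is contained in neither of them.
\item[\rm(b)] Let $M$ be the injective hull of a simple bimodule. Then there is a $t\in K$ such that $\cc=\cc_n(t)$ annihilates no nonzero element of $M$ from either side. Moreover, every right module homomorphism $f\colon\cc\to M$ is of the form $f(c)=uc$ for a unique $u\in M$.
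\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of the split rings in Remark \ref{rem}(d) has a skew element whose minimal polynomial has degree $N$. If there is an orthogonal basis, take $\sum_i(e_{i,i+1}-e_{i,i+1}^*)$. For the alternating form $\langle e_i,e_j\rangle=(-1)^i\delta_{i+j,N+1}$, take the nilpotent Jordan block $s$. In the exchange case, take $(s,-s)$. Consequently, $\cc_n(t)$ cannot vanish for all skew elements $t$ of $A/(P\cap P^*)$, and the same holds for $Q$.

The ideals $P\cap P^*$ and $Q\cap Q^*$ are equal or comaximal. Using the Chinese remainder theorem and then taking the skew part, we find a $t\in K$ such that $\cc_n(t)$ lies in neither of them. Since $\cc_n(t)^*=\cc_n(t)$, this proves (a).

(b) Let $M_0$ be the simple essential subbimodule of $M$. Apply (a) to maximal ideals containing the left and the right annihilator of $M_0$. The subbimodules $\{u\colon\cc u=0\}$ and $\{u\colon u\cc=0\}$ of $M$ do not contain $M_0$, so they are zero.

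Given $f$, define a bimodule homomorphism $g\colon A\otimes_{\mathbb Z}\cc\to M$ by $g(y\otimes c)=yf(c)$. Let $w$ lie in the kernel of $A\otimes\cc\to A\otimes A$. Right multiplication by an element of $\cc$ on $A\otimes\cc$ factors through $A\otimes A$, so $w\cc=0$. Hence $g(w)\cc=0$, and so $g(w)=0$. By injectivity, $g$ is induced by a homomorphism $A\otimes A\to M$, and we take for $u$ the image of $1\otimes1$. Uniqueness follows from the first assertion.
\end{proof}

In the next two results, $A,n,M,t$ and $\cc$ are as in Lemma \ref{good}(b), and $R=\{x\in A\colon x^*=\varepsilon x\}$ with $\varepsilon=\pm1$. The subscripts $k,l$ refer to powers of $t$. For an $M$-valued function $f$ we define, displaying only the variable that is changed,
\[
\rho_if=f(x_i)t^2-f(x_it-tx_i)t-f(tx_it).
\]
Note that $x_it-tx_i$ and $tx_it$ lie in $R$ if $x_i$ does. If $E$ and $F$ do not depend on $x_i$, then
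\begin{equation}\label{r1}
\rho_i(Ex_it^k)=0,\qquad \rho_i(t^lx_iF)=-t^{l+1}x_i[t,F]-t^lx_i[t,F]t.
\end{equation}
If $j\ne i$ and $E,F$ do not depend on $x_j$, then
\begin{equation}\label{r2}
\begin{split}
\rho_i(Ex_jt^k)&=Ex_jt^{k+2}+E'x_jt^{k+1}+E''x_jt^k,\\
\rho_i(t^lx_jF)&=t^lx_j\,\rho_iF,
\end{split}
\end{equation}
with $E',E''$ independent of $x_j$. We also replace the variable $x_1\in R$ by a variable $y\in A$, by means of
\[
\tau f=f(y+\varepsilon y^*)t+f(ty-\varepsilon y^*t).
\]
If $E$ and $F$ do not depend on $x_1$, and $[t,F]=0$, then
\begin{equation}\label{r3}
\tau(Ex_1t^k)=E(yt+ty)t^k,\qquad \tau(t^lx_1F)=t^l(yt+ty)F.
\end{equation}

\begin{lemma}\label{one}
Let $a+2|I|\le n+1$, and let each variable range over $R$ or over $A$. Then the following statements and their left-right duals hold.
\begin{enumerate}
\item[\rm(a)] If $\sum_{i\in I}\sum_{k=0}^aE_{ik}x_it^k=0$, then every $E_{ik}$ is zero.
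\item[\rm(b)] Suppose that, for some $j$,
\[
\sum_{k=0}^a\Bigl(\lambda_{jk}+\sum_{i\in I\setminus\{j\}}p_{ijk}x_i\Bigr)t^k=0,
\]
where the $\lambda_{jk}$ are central and vanish unless $j\in I$. Then all $\lambda_{jk}$ and $p_{ijk}$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $1\in I$. Apply all $\rho_i$ with $i\in I\setminus\{1\}$, and then $\tau$. This gives
\[
\sum_{k=0}^eG_k(yt+ty)t^k=0\quad\forall y\in A,
\]
where $e=a+2|I|-2$, the $G_k$ do not depend on $y$, and $G_e=E_{1a}$. As $e+1\le n$, for $c\in\cc$ we can choose $u_r,v_r$ as in \eqref{cap} for the exponent $e+1$. Putting $y=u_r$, multiplying by $v_r$ on the right and summing, we obtain $E_{1a}c=0$. Thus $E_{1a}=0$, and likewise $E_{ia}=0$ for every $i\in I$. Now use induction on $a$.

(b) Multiplying on the left by $x_j$ and using (a), we get $\lambda_{jk}=0$. Then (a) applies to the original identity.

The duals follow by passing to the opposite ring.
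\end{proof}

\begin{proposition}\label{two}
Let $a+b+2d\le n$, and consider on $R^m$ the function
\[
G=\sum_{i\in I}\sum_{k=0}^aE_{ik}x_it^k+\sum_{j\in J}\sum_{l=0}^bt^lx_jF_{jl}.
\]
\begin{enumerate}
\item[\rm(a)] If $|I|,|J|\le d$ and $G=0$, then
\begin{align}
E_{ik}&=\sum_{l=0}^bt^l\Bigl(\lambda_{ikl}+\sum_{j\in J\setminus\{i\}}x_jp_{ijkl}\Bigr),\label{eE}\\
F_{jl}&=-\sum_{k=0}^a\Bigl(\lambda_{jkl}+\sum_{i\in I\setminus\{j\}}p_{ijkl}x_i\Bigr)t^k,\label{eF}
\end{align}
where the $\lambda_{ikl}$ are central and vanish unless $i\in I\cap J$.
\item[\rm(b)] If $|I|,|J|\le d-1$ and $G$ takes values in $\Z(M)$, then $G=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We first claim that each $E_{ia}$ has the form \eqref{eE} with $l$ running up to $b+1$. Say $i=1$. Let $\N$ consist of the functions
\[
\sum_{j\in J\setminus\{1\}}\sum_{l=0}^{b+1}t^lx_jq_{jl}.
\]
This class is stable under addition, substitutions in the first variable, and right multiplication by elements of $A$. Apply all $\rho_i$ with $i\in I\setminus\{1\}$ to $G=0$. By \eqref{r1} and \eqref{r2},
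\begin{equation}\label{e1}
\sum_{k=0}^eG_kx_1t^k+\sum_{l=0}^bt^lx_1F'_l\in\N,
\end{equation}
where $e=a+2|I|-2$, $G_e=E_{1a}$, the functions $G_k,F'_l$ do not depend on $x_1$, and $F'_l=0$ if $1\notin J$. Applying $\rho_1$ to \eqref{e1} gives
\[
\sum_{l=0}^b\bigl(t^{l+1}x_1[t,F'_l]+t^lx_1[t,F'_l]t\bigr)\in\N.
\]
Since $b+1+2|J|\le n+1$, Lemma \ref{one}(a) shows, successively for $l=b,\dots,0$, that $[t,F'_l]=0$. We may therefore use \eqref{r3} when applying $\tau$ to \eqref{e1}, and obtain
\[
\sum_{k=0}^eG_k(yt+ty)t^k+\sum_{l=0}^bt^l(yt+ty)F'_l\in\N.
\]
Take $c\in\cc$, and take $u_r,v_r$ as in \eqref{cap} for the exponent $e+1\le n$. Replacing $y$ by $yu_r$, multiplying by $v_r$ on the right and summing, we arrive at
\begin{equation}\label{e2}
E_{1a}yc=\sum_{l=0}^{b+1}t^l\Bigl(yf_l(c)+\sum_{j\in J\setminus\{1\}}x_jq_{jl}(y,c)\Bigr).
\end{equation}
Here the dependence on $x_2,\dots,x_m$ is suppressed, $f_l(c)$ does not depend on $y$, and $f_l(c)=0$ if $1\notin J$.

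By Lemma \ref{one}(a), the coefficients in such a representation are unique. Hence, for fixed values of the variables, $c\mapsto f_l(c)$ and $c\mapsto q_{jl}(y,c)$ are right module homomorphisms. By Lemma \ref{good}(b), $f_l(c)=f_lc$ and $q_{jl}(y,c)=q_{jl}(y)c$ for unique $f_l,q_{jl}(y)\in M$. In particular, $q_{jl}(y)$ is still independent of $x_j$. We can now cancel $c$ in \eqref{e2}:
\[
E_{1a}y=\sum_{l=0}^{b+1}t^l\Bigl(yf_l+\sum_{j\in J\setminus\{1\}}x_jq_{jl}(y)\Bigr).
\]
For $z\in A$, compare the result of replacing $y$ by $yz$ with that of multiplying by $z$ on the right. Uniqueness gives $zf_l=f_lz$, so $f_l$ is central. Setting $y=1$ proves the claim.

We proceed by induction on $a$. Substituting the expressions just found for the $E_{ia}$ turns $G=0$ into an identity of the same type, with $(a-1,b+1)$ in place of $(a,b)$ and with
\[
F_{jl}+\Bigl(\lambda_{jal}+\sum_{i\in I\setminus\{j\}}p_{ijal}x_i\Bigr)t^a
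\]
in place of $F_{jl}$; here $F_{j,b+1}=0$. If $a=0$, these new coefficients vanish by Lemma \ref{one}(a). If $a>0$, the induction hypothesis applies. In both cases \eqref{eE} and \eqref{eF} hold with $l$ running up to $b+1$. Since $F_{j,b+1}=0$, Lemma \ref{one}(b) shows that all parameters with $l=b+1$ are zero.

(b) Part (a), with $(a+1,b+1,d-1)$ in place of $(a,b,d)$, applies to $Gt-tG=0$. The coefficient of $x_it^k$ in this identity is $E_{i,k-1}-tE_{ik}$, where $E_{i,-1}=E_{i,a+1}=0$. Descending from $k=a+1$, we see that every $E_{ik}$ has the form \eqref{eE} with $l$ running up to $a+b+1$. Therefore
\[
G=\sum_{j\in J}\sum_{l=0}^{a+b+1}t^lx_jq_{jl}
\]
for some $q_{jl}$. For a new variable $x_0\in R$ we have $x_0G=Gx_0$, that is,
\[
x_0G-\sum_{j\in J}\sum_{l=0}^{a+b+1}t^lx_j(q_{jl}x_0)=0.
\]
As $a+b+1+2(|J|+1)\le n+1$, Lemma \ref{one}(a) yields $G=0$.
\end{proof}

All the ingredients of the main theorem are now in place.

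\begin{theorem}\label{mt}
Let $A$ be a unital ring and let $d\ge1$.
\begin{enumerate}
\item[\rm(i)] $A$ is absolutely $d$-free if and only if $\mdeg A\ge d$.
\item[\rm(ii)] If $A$ is a $*$-ring and $\mdeg A\ge2d+1$, then $H$ and $K$ are absolutely $d$-free.
\item[\rm(iii)] If $A$ is a $*$-ring and $\mdeg A\ge2d+3$, then $[K,K]$ is absolutely $d$-free.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (ii) and (iii). By Lemma \ref{lg}, we may assume that $M$ is the injective hull of a simple bimodule. Then (ii) is Proposition \ref{two} with $n=2d$ and $a=b=0$.

For (iii), take $n=2d+2$ and choose $t$ by Lemma \ref{good}(b). By Lemma \ref{enl}, it is enough to show that $R_0=\{[x,t]\colon x\in K\}$ is $d$-free in $M$. Substituting $[x_i,t]$ for the variables in \eqref{fi}, we get a function on $K^m$ as in Proposition \ref{two}, with $a=b=1$ and
\[
E_{i0}=-E_it,\quad E_{i1}=E_i,\quad F_{j0}=tF_j,\quad F_{j1}=-F_j.
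\]
Part (b) of the proposition reduces (F2) to (F1), and part (a) gives \eqref{eE} and \eqref{eF}. Insert \eqref{eF} in $F_{j0}+tF_{j1}=0$. Lemma \ref{one}(b), with $a=2$, shows that $\lambda_{j11}=0$ and $p_{ij10}=-tp_{ij11}$. Hence
\[
E_i=\lambda_{i10}-\sum_{j\in J\setminus\{i\}}[x_j,t]\,p_{ij11}.
\]
Choosing one preimage in $K$ for each element of $R_0$, we see that the $E_i$ have the form \eqref{st} on $R_0$. After subtracting the corresponding standard solution, we are left with $\sum_j[x_j,t]F_j=0$. By Lemma \ref{one}(a), $F_j=0$. This proves (iii).

In (i), the necessity of $\mdeg A\ge d$ follows from Remark \ref{rem}(a),(b). Sufficiency can be proved directly, by letting the element vary in the strong degree argument of \cite{BBC}. Let $M$ be any bimodule. Since $\mdeg A\ge d$, the ideals $\cc_{d-1}(t)$, $t\in A$, have sum $A$. Let $\N$ now consist of the functions $\sum_{j\in J}x_jq_j$ on $A^m$. Fix $t\in A$ and put
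\[
\sigma_if=f(x_i)t-f(x_it).
\]
This operator preserves $\N$ and annihilates $E_ix_it^k$. For $j\ne i$, it sends $E_jx_jt^k$ to $E_jx_jt^{k+1}+E'_jx_jt^k$.

Consider (F1), and say $1\in I$. Applying all $\sigma_i$ with $i\in I\setminus\{1\}$, we get $\sum_{k<|I|}G_kx_1t^k\in\N$, with leading coefficient $E_1$. By \eqref{cap}, $E_1x_1c\in\N$ for every $c\in\cc_{d-1}(t)$. As $\N$ does not depend on $t$, it follows that
\[
E_1x_1=\sum_{j\in J}x_jq_j
\]
for some $q_j$. If $J=\emptyset$, this gives $E_1=0$. So (F1) is settled when $J=\emptyset$ and, by symmetry, when $I=\emptyset$. In particular, the $q_j$ are unique. If $1\in J$, comparing the substitution $x_1\mapsto x_1z$ with right multiplication by $z$ shows that $q_1$ is central. Setting $x_1=1$, we find that $E_1$ has the form \eqref{st}, and the same holds for every $E_i$. The case $I=\emptyset$ then gives the form of the $F_j$.

Finally, consider (F2), and write $\cc=\cc_{d-1}(t)$. Applying all $\sigma_i$ with $i\in I$, we get
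\[
w:=\sum_{k=0}^{|I|}\mu_kt^k=\sum_{j\in J}x_jq_j,
\]
where the $\mu_k$ are central and $\mu_{|I|}=G$. Since $w$ commutes with $t$, we have $\sum_j(tx_jq_j-x_jq_jt)=0$. Fix $j\in J$, and eliminate the terms belonging to the other indices by the left-right duals of the $\sigma_i$. This leaves an identity $\sum_{l\le|J|}t^lx_jq'_{jl}=0$ with leading coefficient $q_j$, so $\cc q_j=0$ by \eqref{cap}. Hence $\cc w=0$, that is, $\sum_k\mu_kct^k=0$ for every $c\in\cc$. Using \eqref{cap} again, we obtain $G\cc^2=0$. Since $t$ is arbitrary, $G=0$, and we are in situation (F1).
\end{proof}

\section{Examples}\label{s3}

The hypothesis of Theorem \ref{mt} is usually easy to verify. We first list some rings that satisfy it, and then give one that lies outside the scope of the earlier criteria.

\begin{example}[Rings without small quotients]
Every simple quotient of a unital complex Banach algebra has center $\mathbb C$. So in this case $\mdeg A\ge d$ means that $A$ has no quotient isomorphic to $M_k(\mathbb C)$ with $k<d$. For $d=3$ this is the condition of \cite{BEPV}, where many examples are given.

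As observed there for Banach algebras, the condition passes along unital homomorphisms: if $A\to B$ is one, then $\mdeg B\ge\mdeg A$. Indeed, if $\deg(B/P)=N<\infty$, then the image of $A$ in $B/P$ satisfies the standard identity of degree $2N$, so its simple quotients have degree at most $N$. Thus $\mdeg M_n(A)\ge n$ for every ring $A$, and a tensor product of algebras satisfies the condition as soon as one factor does. If $1$ is a sum of commutators in a $\mathbb Q$-algebra $A$, then the reduced trace shows that $\mdeg A=\infty$. Finally, $\mdeg A$ depends only on $A$ modulo its Jacobson radical.
\end{example}

\begin{example}[Algebras in which every element is scalar somewhere]
Let $p$ be a prime and let $N\ge p^2$. The group $\Gamma=(\mathbb Z/p)^2$ acts freely on $X=S^{2N-1}\times S^{2N-1}$ by roots of unity. It acts on $M_p(\mathbb C)$ by conjugation with the cyclic shift and with the diagonal matrix $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$, where $\omega=e^{2\pi i/p}$. Let $A$ be the $C^*$-algebra of all equivariant continuous functions $X\to M_p(\mathbb C)$. Its simple quotients are isomorphic to $M_p(\mathbb C)$, so $\mdeg A=p$.

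As a representation of $\Gamma$, the traceless matrices are the sum of the $p^2-1$ nontrivial characters. The top Chern class of the associated bundle over $X/\Gamma$ reduces modulo $p$ to the product of all nonzero linear forms in
\[
\mathbb F_p[u,v]/(u^N,v^N)\subseteq H^*(X/\Gamma;\mathbb F_p).
\]
This product is nonzero, so every section has a zero. In other words, every $t\in A$ takes a scalar value at some point.

Hence there are no $t,u_r,v_r\in A$ with $\sum_r u_rv_r=0$ and $\sum_r u_rtv_r=1$; that is, $A$ has strong degree $1$ in the sense of \cite{BBC}. Since $X$ is connected, it also follows that $A$ has no nontrivial idempotents. Its center is $C(X/\Gamma)$, so it is not prime. Nevertheless, $A$ is absolutely $p$-free, and for $p\ge23$ all results of this paper apply to it.
\end{example}

\section{Lie homomorphisms}\label{s4}

A \emph{Lie homomorphism} is an additive mapping that preserves commutators. On skew elements, the obvious examples are restrictions of $*$-homomorphisms, to which one may add a mapping that has skew central values and vanishes on commutators. We need three lemmas to show that there are no other surjective ones.

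Let $x\mapsto\hat x$ be a mapping from a set $X$ to a ring $B$. A \emph{quasi-polynomial} in $x_1,\dots,x_m\in X$ is a sum of terms $\lambda\,\hat x_{i_1}\cdots\hat x_{i_r}$, where $r\ge0$, the indices are distinct, and the coefficient $\lambda$ is a $\Z(B)$-valued function of the remaining variables. The first lemma is due to Beidar and Chebotar \cite{BC}; we include a short proof.

\begin{lemma}\label{qp}
Suppose that the range of $x\mapsto\hat x$ is $d$-free in $B$.
\begin{enumerate}
\item[\rm(a)] A quasi-polynomial in at most $d-1$ variables has uniquely determined coefficients.
\item[\rm(b)] If $\sum_{i=1}^d[E_i,\hat x_i]=0$ on $X^d$, then each $E_i$ is a quasi-polynomial in the variables other than $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{enl} throughout. For (a), group the terms according to their first factor, apply (F2), and use induction.

For (b), call a function $f$ of at most $d-1$ variables \emph{left} if $f-\sum_j\hat x_j\,\partial_jf$ is central for some functions $\partial_jf$ independent of $x_j$. Call it \emph{right} if, similarly, $f-\sum_i(\partial'_if)\hat x_i$ is central. By (F2), these coefficients are unique. If $f$ is both left and right, then (F2) also shows that $\partial_jf$ is right, $\partial'_if$ is left, and $\partial_j\partial'_if=\partial'_i\partial_jf$ for $i\ne j$.

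Call a family $\mathcal F$ \emph{balanced} if its members are left and right, and the family $\partial\mathcal F$ of their left coefficients equals the family $\partial'\mathcal F$ of their right coefficients. By (F1), $\{E_1,\dots,E_d\}$ is balanced. If $\mathcal F$ is balanced, then so is $\mathcal G=\partial\mathcal F=\partial'\mathcal F$, because $\partial\mathcal G=\partial\partial'\mathcal F=\partial'\partial\mathcal F=\partial'\mathcal G$. Hence all iterated left coefficients of $E_i$ are left, which means that $E_i$ is a quasi-polynomial.
\end{proof}

The second lemma replaces a Zariski density argument. Let $\xi$ be a central indeterminate, with $\xi^*=\xi$ if there is an involution. Multiadditive mappings between additive groups extend $\mathbb Z[\xi]$-multilinearly to polynomials in $\xi$, and multiadditive identities between them remain valid.

\begin{lemma}\label{gen}
Let $X$ be an additive group, and let $x\mapsto\hat x$ be an additive mapping $X\to B$ with $\sum_{x\in X}\cc_n(\hat x)=B$. Let $q(x)=f(x,\dots,x)$, where $f\colon X^r\to B$ is multiadditive. If $q(x)\,\cc_n(\hat x)^2=0$ in $B[\xi]$ for every $x\in X[\xi]$, then $q=0$ on $X$.
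\end{lemma}

\begin{proof}
Let $x=x_0+\xi x_1$ with $x_0,x_1\in X$, and write $q(x)=\sum_{k=0}^rq_k\xi^k$. Every element of the ideal $\mathfrak b=\cc_n(\hat x_0)^2$ of $B$ is the constant term of an element of $\cc_n(\hat x)^2$. Comparing coefficients of $\xi^k$, we obtain inductively $q_k\mathfrak b^{k+1}=0$. So $q(x_1)=q_r$ annihilates $\cc_n(\hat x_0)^{2r+2}$ for every $x_0$, and these ideals have sum $B$.
\end{proof}

The third lemma uses commutator computations of Herstein \cite{H69}.

\begin{lemma}\label{sub}
Let $A$ be a $*$-ring and let $L=[K,K]$. If $\mdeg A\ge9$, then the subring generated by $L$ is $A$. If $\mdeg A\ge15$, the same holds for $[L,L]$.
\end{lemma}

\begin{proof}
Let $W$ be the subring generated by $L$. Take $x,y,z\in L$, and put $u=x\circ y$ and $v=[u,z]$. For $k\in K$ and $h\in H$,
\[
[u,k]=[x,k]\circ y+x\circ[y,k],\qquad [u,h]=[x,y\circ h]+[y,x\circ h].
\]
Since $[L,K]\subseteq L$ and $K\circ H\subseteq K$, it follows that $[u,A]\subseteq W$. For $w\in A$ we thus have
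\[
vw=[u,zw]-z[u,w]\in W,\qquad wv=[u,wz]-[u,w]z\in W.
\]
So $Avv'A\subseteq W$ for any two elements $v,v'$ of this form.

If $W\ne A$, then all products $vv'$ vanish in some simple quotient $S$. By Theorem \ref{mt}(iii), $L$ is $3$-free in $S$. If $s\in S$ satisfies $s[x\circ y,z]=0$ for all $x,y,z\in L$, we can use (F1) with $J=\emptyset$ to remove the rightmost variables one at a time, and get $s=0$. Applying this first to $s=v$ and then to $s=1$, we reach a contradiction.

The same proof works for the Lie ideal $[L,L]$ of $K$. We take $x,y,z$ to be commutators of elements of $L$, and use that $L$ is $6$-free in $S$.
\end{proof}

As in the prime case \cite{BMM,Ch}, the proof of the next theorem consists in showing that a central modification of the Lie homomorphism preserves the products $xyz+zyx$.

\begin{theorem}\label{lie}
Let $A$ and $B$ be $*$-rings with $\mdeg A\ge9$ and $\mdeg B\ge9$, and let $\Phi\colon K(A)\to K(B)$ be a surjective Lie homomorphism. Then there exist a unique surjective $*$-homomorphism $\Theta\colon A\to B$ and a unique additive mapping $\zeta\colon K(A)\to\Z(B)$ vanishing on commutators such that
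\[
\Phi(x)=\Theta(x)+\zeta(x)\quad\forall x\in K(A).
\]
If $\Phi$ is bijective, then so is $\Theta$.
\end{theorem}

\begin{proof}
Write $\hat x=\Phi(x)$, $Z=\Z(B)$, and $\{x,y,z\}=xyz+zyx$. The skew elements are closed under this product, and
\begin{gather*}
[\{x,y,z\},w]+[\{y,z,w\},x]+[\{z,w,x\},y]+[\{w,x,y\},z]=0,\\
\{x,y,z\}-\{y,x,z\}=[[x,y],z].
\end{gather*}
By Theorem \ref{mt}(ii), $K(B)$ is $4$-free in $B$. Applying $\Phi$ to the first identity and using Lemma \ref{qp}(b), we see that
\[
\Delta(x,y,z)=\Phi(\{x,y,z\})-\{\hat x,\hat y,\hat z\}
\]
is a quasi-polynomial. It is symmetric in $x,z$, and by the second identity also in $x,y$. By uniqueness of the coefficients,
\begin{equation}\label{D}
\Delta(x,y,z)=\alpha\sum_{\rm sym}\hat x\hat y\hat z+\sum_{\rm cyc}\beta(x)\,\hat y\circ\hat z+\sum_{\rm cyc}\gamma_0(x,y)\hat z+\delta_0(x,y,z).
\end{equation}
Here the first sum has six terms and the others have three, $\alpha\in Z$, and $\beta,\gamma_0,\delta_0$ are symmetric multiadditive mappings into $Z$. From $\Delta^*=-\Delta$ we get $\beta(x)^*=-\beta(x)$. Furthermore,
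\[
\Delta([w,x],y,z)+\Delta(x,[w,y],z)+\Delta(x,y,[w,z])=[\hat w,\Delta(x,y,z)].
\]
Fix $w$ and insert \eqref{D}. The terms containing $\hat w$ cancel. What remains is a vanishing quasi-polynomial in $x,y,z$, in which $\hat y\hat z$ has the coefficient $\beta([w,x])$. Thus $\beta$ vanishes on commutators, and $\Psi=\Phi+\beta$ is a Lie homomorphism from $K(A)$ to $K(B)$.

We will compare coefficients by means of the following observation. Let $t\in K(B)$, let $\LL$ and $\RR$ denote left and right multiplication by $t$, and write $\equiv$ for congruence modulo the additive subgroup $Z[t]$, which is invariant under $\LL$ and $\RR$.

\smallskip
\noindent$(*)$ \emph{If $g$ is a polynomial over $Z$ of total degree at most $6$ and $g(\LL,\RR)y\equiv0$ for all $y\in K(B)$, then the coefficients of $g$ annihilate $\cc_8(t)^2$.}
\smallskip

\noindent Indeed, $(\LL-\RR)g$ annihilates $K(B)$, and $\LL+\RR$ maps $H(B)$ into $K(B)$. So $(\LL^2-\RR^2)g$ annihilates $B$. This polynomial has degree at most $8$, so \eqref{cap}, used once on each side, shows that its coefficients annihilate $\cc_8(t)^2$. The coefficients of $g$ are integral combinations of these, which proves $(*)$. Note also that $\sum_{t\in K(B)}\cc_8(t)=B$ by Lemma \ref{good}(a).

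Let us show that $\alpha=0$. Fix $x\in K(A)$ and take $t=\hat x$. With dots standing for terms of lower degree, \eqref{D} gives $\Phi(x^3)=(1+3\alpha)t^3+\cdots\in Z[t]$ and
\[
\Phi(xyx)\equiv p\,\hat y,\qquad p=\alpha\LL^2+(1+\alpha)\LL\RR+\alpha\RR^2+\cdots,
\]
where $p$ does not depend on $y$. Since $x^2\circ y=[x,[x,y]]+2xyx$, we also have $\Phi(x^2\circ y)\equiv((\LL-\RR)^2+2p)\hat y$. Apply $\Phi$ to
\begin{equation}\label{five}
\{x,y,x^3\}=x(x^2\circ y)x.
\end{equation}
Modulo $Z[t]$, the two sides become polynomials in $\LL,\RR$ applied to $\hat y$, with respective leading forms
\begin{gather*}
(1+3\alpha)\bigl(2\alpha\LL^4+(1+\alpha)(\LL^3\RR+\LL\RR^3)+2\alpha\RR^4\bigr),\\
\bigl(\alpha\LL^2+(1+\alpha)\LL\RR+\alpha\RR^2\bigr)\bigl((1+2\alpha)(\LL^2+\RR^2)+2\alpha\LL\RR\bigr).
\end{gather*}
Their coefficients of $\LL^4$ and $\LL^3\RR$ differ by $\alpha+4\alpha^2$ and $\alpha-\alpha^2$. Next, $\Phi(x^3yx^3)\equiv p^3\hat y$. The coefficient of $\LL^5\RR$ in $p^3$ is $3\alpha^2(1+\alpha)$, while this monomial does not occur if $\Phi(\{x^3,y,x^3\})$ is computed from \eqref{D}. By $(*)$, the three elements just found annihilate every $\cc_8(t)^2$, so they are zero. Thus $\alpha^2=\alpha$ and $5\alpha=6\alpha=0$, whence $\alpha=0$.

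Write $\tilde x=\Psi(x)$. Now \eqref{D} can be rewritten as
\begin{equation}\label{D2}
\Psi(\{x,y,z\})=\{\tilde x,\tilde y,\tilde z\}+\sum_{\rm cyc}\gamma(x,y)\tilde z+\delta(x,y,z),
\end{equation}
with symmetric multiadditive mappings $\gamma,\delta$ into $Z$. Our next aim is to show that $\gamma=\delta=0$. Take $t=\tilde x$, so that $\cc_8(t)=\cc_8(\hat x)$, and put $\kappa=\frac12\gamma(x,x)$ and $\nu=\frac12\delta(x,x,x)$. Then
\[
\Psi(x^3)=t^3+3\kappa t+\nu,\qquad \Psi(xyx)\equiv(\LL\RR+\kappa)\tilde y,\qquad \tilde y\equiv\hat y.
\]
Applying $\Psi$ to \eqref{five}, we find that $(*)$ applies to
\[
\LL^3\RR+\LL\RR^3+6\kappa\LL\RR+\nu(\LL+\RR)+\gamma(x,x^3)-(\LL\RR+\kappa)(\LL^2+\RR^2+2\kappa).
\]
The coefficients of $\LL^2$ and $\LL$ show that $\kappa$ and $\nu$ annihilate $\cc_8(\hat x)^2$. This computation remains valid after adjoining $\xi$, so Lemma \ref{gen} gives $\gamma(x,x)=\delta(x,x,x)=0$. In particular, $\gamma=0$ and $\Psi(x^3)=t^3$. Apply $\Psi$ to \eqref{five} once more, this time calculating modulo $Z$ and using $x^2\circ y=\{x,x,y\}$. The result is $\delta(x,x,y)t^2\in Z$, so $\delta(x,x,y)\cc_8(\hat x)=0$ by \eqref{cap}. This too remains valid after adjoining $\xi$. Lemma \ref{gen}, with $y$ fixed, gives $\delta(x,x,y)=0$, and hence $\delta=0$.

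It remains to extend $\Psi$. Its graph $\Gamma$ is an additive group of skew elements of $A\times B$, closed under halving, commutators and the product $\{x,y,z\}$. The identities $2xy=[x,y]+x\circ y$ and
\[
4xyz=2\{x,y,z\}+[x,y]\circ z+[x,z]\circ y+[y,z]\circ x
\]
show that $T=\Gamma+\Gamma\circ\Gamma$ is a $*$-subring whose set of skew elements is $\Gamma$. By Lemma \ref{sub}, $T$ projects onto $A$. It also projects onto $B$, because $\Psi$ agrees with $\Phi$ on commutators and so its range contains $[K(B),K(B)]$.

Suppose that $(0,b)\in T$. Its skew part lies in the graph $\Gamma$ and is therefore zero. So $b$ is symmetric. Then $(0,b)\circ(x,\tilde x)$ is skew, and hence $b\circ\tilde x=0$ for every $x$. Since $[K(B),K(B)]$ is $1$-free in $B$, this forces $b=-b$, so $b=0$. Thus $T$ is the graph of a surjective $*$-homomorphism $\Theta$ that extends $\Psi$, and we set $\zeta=-\beta$.

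Any such $\Theta$ agrees with $\Phi$ on $[K(A),K(A)]$, so it is unique by Lemma \ref{sub}. For the same reason, if $\Phi$ is bijective, then the homomorphism associated with $\Phi^{-1}$ is the inverse of $\Theta$.
\end{proof}

Because nilpotent ideals are allowed, the corresponding problem on derivations is a special case, even for derivations into arbitrary bimodules.

\begin{corollary}
Let $A$ be a $*$-ring with $\mdeg A\ge9$, let $M$ be an $A$-bimodule, and let $D\colon K\to M$ be an additive mapping such that $D([x,y])=[D(x),y]+[x,D(y)]$ for all $x,y\in K$. Then $D$ is the sum of the restriction of a derivation $A\to M$ and a mapping into $\Z(M)$.
\end{corollary}

\begin{proof}
Let $M^*=\{u^*\colon u\in M\}$ be a copy of $M$, with $yu^*z=(z^*uy^*)^*$ for $y,z\in A$. Then $B=A\oplus M\oplus M^*$, with $(M\oplus M^*)^2=0$, is a $*$-ring with the same simple quotients as $A$. The Lie ring $K(B)$ is the semidirect sum of $K$ and $M$, and $(x,u)\mapsto(x,u+D(x))$ is an automorphism of it. Write this automorphism as $\Theta+\zeta$. The $A$-component of $\Theta|_A$ fixes $[K,K]$ pointwise, so it is the identity. Hence the $M$-component of $\Theta|_A$ is a derivation. On $K$ it differs from $D$ by the $M$-component of $\zeta$, which takes values in $\Z(M)$.
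\end{proof}

Theorem \ref{mt} can also be combined with existing results on $d$-free sets. We illustrate this with Herstein's problem on $[K,K]$ modulo the center. A bar will denote the image in the Lie ring $A/\Z(A)$ or $B/\Z(B)$.

\begin{corollary}
Let $A$ and $B$ be $*$-rings that are algebras over a field, with $\mdeg A\ge21$ and $\mdeg B\ge21$. Put $L=[K(A),K(A)]$ and $L'=[K(B),K(B)]$. Then every surjective Lie homomorphism $\overline{L}\to\overline{L'}$ is induced by a surjective $*$-homomorphism $A\to B$.
\end{corollary}

\begin{proof}
We use the following result \cite[Theorem 6.15]{BCM}. Let $L$ be a Lie ideal of the skew elements of a ring with involution, and let $B$ be a unital ring whose center is an additive direct summand. Suppose that $L$ and $B$ admit the operator $\frac12$. If the range of a Lie homomorphism $L\to\overline B$ is the image of a $9$-free subset of $B$, then it is induced by a homomorphism into $B$ from the subring generated by $L$.

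By Theorem \ref{mt}(iii), $L'$ is $9$-free in $B$, and by Lemma \ref{sub}, $L$ generates $A$. So the given mapping is induced by a homomorphism $\Theta\colon A\to B$, and $\Theta([L,L])=[L',L']$. These two sets consist of skew elements, and they generate $A$ and $B$ by Lemma \ref{sub}. Hence $\Theta$ is surjective and preserves the involution.
\end{proof}

The bounds in Theorem \ref{lie} and, for $K$, in Theorem \ref{mt}(ii) cannot be improved, as two classical constructions show.

\begin{example}
Let $A=M_{2d}(\mathbb C)$ with the transpose. If $d=4$, then $K=[K,K]$ has the triality automorphism, which is $\mathbb C$-linear and has order $3$ modulo inner automorphisms. If it satisfied the conclusion of Theorem \ref{lie}, it would extend to a $\mathbb C$-linear $*$-automorphism of $A$. It would then be conjugation by an orthogonal matrix, and its square would be inner.

For any $d$, the mapping $q(x)=\operatorname{Pf}(x)x^{-1}$ extends to a homogeneous polynomial mapping of degree $d-1$ on $K$, and $[q(x),x]=0$. If $K$ were $d$-free in $A$, then linearization and Lemma \ref{qp}(b) would make $q(x)$ a linear combination of $1,x,\dots,x^{d-1}$. Every invertible $x\in K$ would then be algebraic of degree at most $d$. However, such an $x$ may have $2d$ distinct eigenvalues.
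\end{example}

\section{Commutativity preserving mappings}\label{s5}

We return to the problem studied in \cite{BEPV}. Call a Jordan ring $\J$ \emph{admissible} if either $\J=A$, where $A$ is a ring containing $\frac12$ with $\mdeg A\ge3$, or $\J=H(A)$, where $A$ is a $*$-ring with $\mdeg A\ge7$. By Theorem \ref{mt}, $\J$ is then absolutely $3$-free. We will need the polynomial
\[
f=\bigl[[X_1,X_2],\,[[X_3,X_4],X_5]\circ[[X_6,X_7],X_8]\bigr].
\]
Its values on $\J$ lie in $\J$, because $[[x,y],z]=x\circ(y\circ z)-y\circ(x\circ z)$.

\begin{lemma}\label{jid}
Let $\J$ be admissible. If a Jordan ideal $U$ of $\J$ contains all values of $f$ on $\J$, then $U=\J$.
\end{lemma}

\begin{proof}
In the first case we identify $A$ with $H(A\times A^{\rm op})$, so that we may write $\J=H(A)$ in both cases. We recall a computation of Herstein \cite[Chapter 2]{H69}. Let $u\in U$ and $v=u^2$. For $h\in H$ and $k\in K$, both $v\circ h$ and $[v,k]=u\circ[u,k]$ lie in $U$. Thus $vy+y^*v\in U$ for all $y\in A$. Since also $vHv\subseteq U$,
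\[
y^*u^4y=(vy+y^*v)^2-\bigl(v(yvy)+(yvy)^*v\bigr)-vyy^*v\in U.
\]
By linearization, $w+w^*\in U$ for every $w$ in the ideal of $A$ generated by $\{u^4\colon u\in U\}$.

If $U\ne\J$, this ideal is therefore proper, and $f^4$ vanishes on the symmetric elements of $A/(P\cap P^*)$ for some maximal ideal $P$. By Remark \ref{rem}(d), the same holds in one of the split rings listed there. Under our assumptions on the degree, this ring contains a $*$-subring $M_3(C')$, with $C'$ a field, in which the diagonal matrix units are symmetric. Put $h_{ij}=e_{ij}+e_{ij}^*$. Then $[[h_{12},e_{11}],e_{11}]=h_{12}$, the element $h_{12}\circ h_{12}$ is a nonzero multiple of $e_{11}+e_{22}$, and
\[
[[h_{13},e_{11}],e_{11}+e_{22}]=h_{13}.
\]
So a nonzero multiple of $h_{13}$ is a value of $f$. As $h_{13}$ is not nilpotent, this is a contradiction.
\end{proof}

By this lemma, \cite[Theorem 7.3]{BCM}, which is quoted in full as \cite[Theorem 2.1]{BEPV}, has the following special case. Let $\J$ be admissible, and let $S$ be a ring whose center is a field of characteristic not $2$. If an additive mapping $\Phi\colon\J\to S$ satisfies $[\Phi(x^2),\Phi(x)]=0$ and its range is $3$-free in $S$, then $\Phi=\lambda\Psi+\zeta$, where $\Psi$ is a Jordan homomorphism, $\zeta$ has central values, and $0\ne\lambda\in\Z(S)$.

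\begin{theorem}\label{cp}
Let $\J\subseteq A$ and $\J'\subseteq B$ be admissible, and let $\Phi\colon\J\to\J'$ be a surjective additive mapping with $[\Phi(x^2),\Phi(x)]=0$ for every $x\in\J$. Then
\[
\Phi(x)=\lambda\Psi(x)+\zeta(x)\quad\forall x\in\J,
\]
where $\Psi\colon\J\to\J'$ is a surjective Jordan homomorphism, $\lambda\in\Z(B)$ is invertible, and $\zeta\colon\J\to\Z(B)$ is additive.
\end{theorem}

\begin{proof}
Write $\hat x=\Phi(x)$ and $Z_0=\Z(B)\cap\J'$. Linearization gives $\sum_{\rm cyc}[\Phi(x\circ y),\hat z]=0$. By Lemma \ref{qp},
\[
\Phi(x\circ y)=\alpha\,\hat x\circ\hat y+2\beta(x)\hat y+2\beta(y)\hat x+\nu(x,y)
\]
with central coefficients. Their uniqueness shows that $\beta$ is additive and that $\alpha$ and $\beta(x)$ lie in $Z_0$. Hence $\Psi=\alpha\Phi+\beta$ maps $\J$ to $\J'$, and
\[
\eta(x,y):=\Psi(x\circ y)-\Psi(x)\circ\Psi(y)\in\Z(B).
\]

Let $\pi\colon B\to S$ be a simple quotient. By Remark \ref{rem}(b), the result quoted above applies to $\pi\Phi$; let $\lambda_S\ne0$ be the scalar that it provides. Comparing the coefficients of $\pi(\hat x)\pi(\hat y)$ in $\pi\Phi(x\circ y)$, we get $\pi(\alpha)=\lambda_S^{-1}$. So $\alpha$ lies in no maximal ideal, and is invertible.

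Next, apply $\Psi$ to the Jordan identity $(x^2\circ z)\circ x=x^2\circ(z\circ x)$. With $t=\Psi(x)$, this gives
\[
\eta(z,x)t^2-\eta(x^2,z)t\in\Z(B).
\]
By \eqref{cap}, $\eta(z,x)$ annihilates $\cc_2(t)=\cc_2(\hat x)$, and this remains true after adjoining $\xi$. The ideals $\cc_2(s)$, $s\in\J'$, have sum $B$. This is clear if $\J'=B$; if $\J'=H(B)$, take for $s$ the squares of the elements given by Lemma \ref{good}(a) with $n=4$. Lemma \ref{gen} now shows that $\eta=0$, so $\Psi$ is a Jordan homomorphism.

Finally, $W=\Psi(\J)$ is a Jordan subring with $\J'=W+Z_0$. It follows that $U=\{u\in\J'\colon Z_0u\subseteq W\}$ is a Jordan ideal of $\J'$. It contains $[[\J',\J'],\J']=[[W,W],W]$, and hence all values of $f$. By Lemma \ref{jid}, $U=\J'$, so $\Psi$ is surjective. We conclude by setting $\lambda=\alpha^{-1}$ and $\zeta=-\alpha^{-1}\beta$.
\end{proof}

If $\J=A$ and $\J'=B$ are algebras over a field, then \cite[Theorem 2.10]{BZ}, applied over the prime field, provides a central idempotent $e\in B$ such that $e\Psi$ is a homomorphism and $(1-e)\Psi$ is an anti-homomorphism. The main theorem of \cite{BEPV} is the case where $A$ and $B$ are complex Banach algebras and $B$ is semisimple.

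\end{document}
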